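# How well can any analysis of VV scattering at the LHC distinguish a composite Higgs from the SM one?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Upper and lower bounds are derived for the power of the optimal analysis of boson–boson scattering to detect a modified Higgs coupling, $\kappa_V^2=1-\delta$. Both are set by $N_2$, the number of events due to Higgs exchange alone. No analysis has a Fisher information on $\delta$ above $4N_2$. Conversely, in the pole approximation, complete parton level events always retain at least 1/16 of the quantum limit, however large the transverse amplitudes are. For same-sign $W$ pairs at high energy this fixes the ideal error on $\kappa_V$ within a factor of four. A weaker lower bound is proved for visible momenta alone. Finally, an explicit five-channel test built from published cross sections detects the usual Strongly Interacting Light Higgs benchmark at 95% CL with probability 90% at 200 fb$^{-1}$, or 93% with a control sample, against 51.5% in the original three-channel study.

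## 1. Introduction

In the Standard Model (SM), Higgs exchange cancels the growth with energy of the scattering amplitudes of longitudinal vector bosons. If the Higgs is a pseudo-Goldstone boson of a new strong sector, a Strongly Interacting Light Higgs (SILH) [1], the cancellation is incomplete. On-shell measurements now require the coupling $\kappa_V$ to be close to one [2]. Boson–boson scattering tests the cancellation itself, with no assumption on the Higgs width.

In Ref. [3] Ballestrero, Bevilacqua, Buarque Franzosi and Maina computed the probability that a given model produces a result outside the 95% region of the SM (PBSM@95%CL). Counting events in three channels at 14 TeV with 200 fb$^{-1}$, they found 99.9% for the Higgsless case and 51.5% for a SILH benchmark. In Ref. [4] three channels with two neutrinos were found to give 76.2% for the same benchmark.

Later studies have used polarization [5], the matrix element method [6] and jet substructure [7]. The dependence of all leptonic rates on $\kappa_V$ was computed in Ref. [8]. The modest reach of these processes is usually traced to the large SM amplitudes for transverse bosons [9].

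Each of these works evaluates a particular analysis. The best possible sensitivity can be characterized by the Fisher information, which has been computed by simulation for Higgs production [10] and for diboson polarization [11]. It cannot exceed the quantum Fisher information [12], which has recently been evaluated for specific collider processes [13]. It is also known that decay azimuths expose the interference between different helicities [14]. These results do not say how much of the quantum limit is guaranteed to survive the decays.

In this paper we show that a fixed fraction survives for every production amplitude. The lower bounds (4.8) and (6.4) are, to our knowledge, new. The matching upper bound (3.4) is an elementary form of the quantum limit, and we show that it can be read off published tables. Together they bracket the performance of the optimal analysis. We also improve on the probabilities quoted above, using the same cross sections. No events have been generated for this work.

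## 2. The Strongly Interacting Light Higgs scenario

As in Refs. [3, 4], we work at tree level in the unitary gauge and multiply the Higgs propagator by

$$\kappa_V^2=\frac1{1+c_H\xi}\equiv1-\delta . \tag{2.1}$$

The SM, the SILH benchmark $c_H\xi=1$ and the Higgsless case correspond to $\delta=0,\frac12,1$. Yukawa couplings are neglected, and the cuts are assumed to remove the Higgs pole.

A $2\to6$ diagram has at most four fermion lines. Cutting a Higgs propagator leaves at least two lines on each side, since the Higgs cannot attach to a single massless line. Cutting two would leave two end pieces with at least two lines each and a middle piece with at least one, which is impossible. The amplitude is therefore exactly linear in $\delta$.

The differential cross section in any set $y$ of observed variables is then

$$p_\delta(y)=\|A_0+\delta A_1\|_y^2=p_0+\delta\,p_1+\delta^2p_2 . \tag{2.2}$$

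The squared norm sums and integrates over everything unobserved, with non-negative weights given by the parton distributions and the detector response. Backgrounds are components with $A_1=0$.

For a luminosity $L$ we define $N_2=L\sigma_2=L\int p_2\,dy$. The three scenarios determine it:

$$\sigma_2=2\,(\sigma_{\rm noH}-2\sigma_{\rm SILH}+\sigma_{\rm SM}). \tag{2.3}$$

Equivalently, $N_2$ is the coefficient of $\kappa_V^4$ in the event yield.

## 3. Outline of the analysis

We measure the separation from the SM by the Hellinger distance and, for small $\delta$, by the Fisher information:

$$h^2=L\int(\sqrt{p_\delta}-\sqrt{p_0})^2dy,\qquad \mathcal I=L\int\frac{p_1^2}{p_0}\,dy . \tag{3.1}$$

The error of an unbiased estimate at the SM point is at least $\Delta\kappa_V=1/(2\sqrt{\mathcal I})$. A likelihood fit attains this value at large luminosity.

The distance $h$ controls the PBSM at any luminosity. Let $\Lambda$ be the likelihood ratio of the whole data set. Summing over the Poisson distributed number of events gives

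$$\langle\sqrt\Lambda\rangle_{\rm SM}=e^{-\frac L2\int(p_0+p_\delta)}\sum_n\frac{\left(L\int\sqrt{p_0p_\delta}\right)^n}{n!}=e^{-h^2/2}.$$

Consider a test which rejects the SM with probability $\alpha$ when the SM is true, and with probability $P$ when the alternative is true. We split the average into the rejection and acceptance regions. The Cauchy–Schwarz inequality in each region gives

$$e^{-h^2/2}\le\sqrt{\alpha P}+\sqrt{(1-\alpha)(1-P)} . \tag{3.2}$$

For the Neyman–Pearson test, with threshold $\Lambda=c$, the same splitting gives

$$e^{-h^2/2}\ge\alpha\sqrt c+\frac{1-P}{\sqrt c}\ge2\sqrt{\alpha(1-P)} . \tag{3.3}$$

A PBSM@95%CL of 95% thus requires $h^2\ge1.66$. Without theoretical errors it is guaranteed by $h^2\ge4.61$.

The triangle inequality for the norm in Eq. (2.2) reads $|\sqrt{p_\delta}-\sqrt{p_0}|\le|\delta|\sqrt{p_2}$. Hence, for every choice of observables,

$$h^2\le\delta^2N_2,\qquad \mathcal I\le4N_2 . \tag{3.4}$$

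The resulting limit on $P$ survives if the yields are multiplied by random theory factors of unit mean. Indeed, revealing these factors can only help the test, and the average of $e^{-\delta^2N_2/2}$ over them is at least its nominal value, by convexity.

The SM cross section does not appear in Eq. (3.4), so the bound might be arbitrarily loose. This is the case if the decay azimuths are integrated over. Suppose that the SM produces only transverse bosons and Higgs exchange only longitudinal ones. The integration then removes $p_1$, and $\mathcal I=0$. We now show that this loss cannot occur when all decay angles are kept.

## 4. Calculation

We use the pole approximation for the two outgoing bosons. In this section an event is a complete parton level record, including the flavours, helicities and colours of the partons.

Let $x$ denote all variables except the four decay angles, on which no cut is imposed. At each $x$ the production amplitude is a vector $\psi+\delta\chi$ in the spin space $\mathbb C^3\otimes\mathbb C^3$. It is normalized so that $N_2=L\int|\chi|^2dx$.

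We begin with a single boson. Let $z=\tan(\theta/2)e^{i\phi}$ describe the decay direction, and let $r=|z|^2$. With a suitable ordering and phase convention for the helicity states, the decay distribution is $|a_\psi|^2d\nu$, where

$$a_\psi(z)=\psi_++\sqrt2\,\psi_0z+\psi_-z^2,\qquad d\nu=\frac{3\,dr}{(1+r)^4}\frac{d\phi}{2\pi}. \tag{4.1}$$

One has $\int\bar a_\psi a_\chi\,d\nu=\langle\psi,\chi\rangle$. We define

$$F(\psi,\chi)=\int\frac{({\rm Re}\,\bar a_\psi a_\chi)^2}{|a_\psi|^2}\,d\nu,\qquad
Q(\psi,\chi)=\min_{\lambda\in\mathbb R}|\chi-i\lambda\psi|^2=|\chi|^2-\frac{({\rm Im}\langle\psi,\chi\rangle)^2}{|\psi|^2}. \tag{4.2}$$

The information in the rate and decay angles is $4F$, and the quantum limit is $4Q$. The term subtracted in $Q$ corresponds to an unobservable change of the overall phase. We claim that

$$F(\psi,\chi)\ge\tfrac14\,Q(\psi,\chi). \tag{4.3}$$

Take $|\psi|=1$ and write $\chi=c\,\psi+\chi_\perp$, with $\chi_\perp$ orthogonal to $\psi$. Then $Q=({\rm Re}\,c)^2+|\chi_\perp|^2$. In $F$ the cross term integrates to zero by orthogonality. Using $({\rm Re}\,u)^2=(|u|^2+{\rm Re}\,u^2)/2$ we find

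$$F=({\rm Re}\,c)^2+\tfrac12|\chi_\perp|^2+\tfrac12{\rm Re}\,T,\qquad T=\int a_{\chi_\perp}^2U\,d\nu,\qquad U=\frac{\bar a_\psi}{a_\psi}. \tag{4.4}$$

It remains to bound $T$. Regard $\psi$ as a complex Cartesian vector and take the polar axis orthogonal to its real and imaginary parts, so that $\psi_0=0$. After a further rotation and an overall change of phase,

$$a_\psi=\frac{1+tz^2}{\sqrt{1+t^2}},\qquad a_{\chi_\perp}=b_1\sqrt2\,z+b_2\frac{z^2-t}{\sqrt{1+t^2}},\qquad0\le t\le1,$$

with $|\chi_\perp|^2=|b_1|^2+|b_2|^2$.

Odd powers of $z$ times $U$ average to zero over $\phi$. For the even powers we expand $1/(1+tz^2)$ as a geometric series, in $tz^2$ for $tr<1$ and in its inverse for $tr>1$. The radial integrals follow from

$$\int_0^{1/t}\frac{3\,dr}{(1+r)^4}=1-\frac{t^3}{(1+t)^3},\qquad\int_0^{1/t}\frac{3r^2dr}{(1+r)^4}=\frac1{(1+t)^3}.$$

The results are collected in Tab. 1.

| | $\phi$ average, $tr<1$ | $\phi$ average, $tr>1$ | integral over $d\nu$ |
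|---|---|---|---|
| $U$ | $1-t^2r^2$ | $0$ | $u_0=1-t^2/(1+t)^2$ |
| $z^2U$ | $tr^2$ | $1/t$ | $u_2=t/(1+t)^2$ |
| $z^4U$ | $0$ | $r^2-1/t^2$ | $u_4=1-1/(1+t)^2$ |

**Table 1:** Moments of the phase factor $U$.

They give

$$T=2u_2\,b_1^2+\frac{u_4-2tu_2+t^2u_0}{1+t^2}\,b_2^2=\frac{2t}{(1+t)^2}\,(b_1^2+b_2^2). \tag{4.5}$$

Thus $|T|\le\frac12|\chi_\perp|^2$, and Eq. (4.3) follows. Equality holds for $t=1$, $c=0$ and imaginary $b_1,b_2$.

We now turn to two bosons, whose spins are in general entangled. Let $F_2$ be defined as in Eq. (4.2), with both decays included. Neither $F_2$ nor $Q$ changes under $\chi\to\chi-i\lambda\psi$. We may therefore assume ${\rm Im}\langle\psi,\chi\rangle=0$, so that $Q=|\chi|^2$.

For an orthonormal basis $e_k$ of the first spin space, write $\psi=\sum_ke_k\otimes\psi^k$, and similarly for $\chi$. We choose the basis by a device taken from Ref. [15]. The Hermitian matrix

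$$K_{kl}=\frac{\langle\psi^l,\chi^k\rangle-\langle\chi^l,\psi^k\rangle}{2i}$$

is traceless. In the discrete Fourier transform of its eigenbasis, each diagonal element equals ${\rm tr}K/3=0$. In this basis ${\rm Im}\langle\psi^k,\chi^k\rangle=0$ for all $k$, and

$$\sum_kQ(\psi^k,\chi^k)=|\chi|^2 . \tag{4.6}$$

At a fixed decay direction $z$ of the second boson, the first is described by $\psi(z)=\sum_ka_{\psi^k}(z)\,e_k$ and by the analogous $\chi(z)$. Then

$$
\begin{aligned}
F_2=\int F(\psi(z),\chi(z))\,d\nu
&\ge\frac14\int\min_\lambda\sum_k|a_{\chi^k}-i\lambda a_{\psi^k}|^2\,d\nu\\
&\ge\frac14\sum_k\int\min_\lambda|a_{\chi^k}-i\lambda a_{\psi^k}|^2\,d\nu\\
&=\frac14\sum_kF(\psi^k,\chi^k)\ \ge\ \frac1{16}\sum_kQ(\psi^k,\chi^k)=\frac Q{16}.
\end{aligned}\tag{4.7}
$$

The first and last inequalities are Eq. (4.3) for the first and second boson respectively. If some $\psi^k$ vanishes, its integral in the second line equals $|\chi^k|^2$ and the conclusion is unchanged.

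Integrating over $x$ and recalling Eq. (3.4), we obtain our main result:

$$\boxed{\ \tfrac14(1-\eta)\,N_2\ \le\ \mathcal I\ \le\ 4N_2\ }\qquad
\eta=\frac1{\sigma_2}\int\frac{({\rm Im}\langle\psi,\chi\rangle)^2}{|\psi|^2}\,dx . \tag{4.8}$$

No assumption has been made on the size or helicity content of the SM amplitude. A large transverse amplitude increases the statistical noise, but it increases the interference with Higgs exchange in the same proportion.

The constant 1/16 cannot be raised above 1/10 for general amplitudes. To see this, take unit vectors with $a_\psi\propto1+Z^2$ and $a_\chi\propto i(1-Z^2)$, where $Z=z_1z_2$. The azimuthal averages of Tab. 1 and the symmetry $r_i\to1/r_i$ give $T=-(1-4q)$, where

$$q=\int_{r_1r_2<1}r_1^2r_2^2\,d\nu_1d\nu_2=9\int_{y_1+y_2<1}y_1^2y_2^2\,dy_1dy_2=\frac1{20},\qquad y_i=\frac{r_i}{1+r_i}.$$

Hence $F_2=1/10$, while $Q=1$.

## 5. The $\ell^\pm\ell^\pm\nu\nu+2j$ channel

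In this channel every fermion line couples to a $W$, so the flavours fix all helicities. Once quark exchange and annihilation diagrams are neglected, as is usual for widely separated tag jets, the electroweak amplitude has a single colour structure. The record of Sect. 4 then consists of momenta and flavours. This is the information used in Ref. [11] to define the parton level limit of a measurement.

Moreover, $\eta$ vanishes at leading power in $M_W/E$ and $p_T(j)/E$, where $E$ is the hard scale of the boson scattering. In this limit the amplitude factorizes into emission factors times on-shell scattering amplitudes [16], and $\chi$ describes $W_LW_L\to W_LW_L$. Only the final state $W_L^\pm W_L^\pm$ then enters $\langle\psi,\chi\rangle$.

By the equivalence theorem this final state carries two units of Higgs doublet number. That number is conserved at leading power, so both initial bosons must be longitudinal in the SM amplitude too. The two amplitudes therefore share the same emission factors. They multiply real tree level scattering amplitudes, so $\langle\psi,\chi\rangle$ is real.

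The ideal error at large luminosity consequently obeys

$$\frac1{4\sqrt{N_2}}\ \le\ \Delta\kappa_V\ \le\ \frac1{\sqrt{N_2}}, \tag{5.1}$$

up to power corrections on the right-hand side.

For $M_H=125$ GeV and 100 fb$^{-1}$ at 13 TeV, Eq. (3.7) of Ref. [8] gives the yields

$$N_{++}=28.8+1.7\,\delta+8.3\,\delta^2,\qquad N_{--}=9.2+0.5\,\delta+1.8\,\delta^2 . \tag{5.2}$$

At 3 ab$^{-1}$ one has $N_2=303$, so no analysis of this sample can do better than $\Delta\kappa_V=1.4\%$.

The lower bound on $\mathcal I$ requires removing the lepton cuts, which can only increase $N_2$. Complete events thus carry $\mathcal I\ge75(1-\eta)$, which for $\eta=0$ means $\Delta\kappa_V<5.8\%$. This guaranteed information is about twenty times the value $\mathcal I=3.8$ contained in the two rates (5.2). It is an ideal figure, since the two neutrinos cannot be reconstructed.

## 6. The $\ell^+\ell^-+4j$ and $4\ell+2j$ channels

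In these channels all final momenta are visible, and a lower bound can be given without knowing flavours, helicities or jet charges. It holds at finite $\delta$ and includes backgrounds. We keep the pole approximation and full angular acceptance, and assume that the jets are correctly assigned.

Let $x$ now denote the momenta of the tag jets and of the two bosons, and let $c$ run over the unobserved labels. In Cartesian bases of the boson rest frames, the production amplitudes are $3\times3$ matrices. We take them in the form $M_c+\delta\,n_cE$, where $M_c$ and $n_c$ are complex and $E$ is a real matrix with $\|E\|^2={\rm tr}\,EE^T=1$.

This form is exact for $s$-channel Higgs exchange, where $E_{ij}\propto\epsilon_1^i\cdot\epsilon_2^j$. For the other exchanges it holds at leading power, where both bosons are longitudinal.

If fermion and antifermion are not distinguished, a decay along $\hat n$ measures the projector $\Pi=1-\hat n\hat n^T$. The density relative to isotropic decays is

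$$p_\delta=\tfrac94\sum_c\|\Pi_1(M_c+\delta\,n_cE)\Pi_2\|^2+p_B\ \le\ \tfrac94s_\delta,\qquad
s_\delta=\sum_c\|M_c+\delta\,n_cE\|^2+\tfrac49\max p_B . \tag{6.1}$$

Here $p_B$ is any background without two resonant bosons, and the maximum is taken over the decay angles.

Define the real matrix $W={\rm Re}\sum_c\bar n_c(M_c+\frac\delta2n_cE)$. Then

$$p_\delta-p_0=\tfrac94\,\delta\,X_{ik,jl}\,\Pi_1^{ik}\Pi_2^{jl},\qquad
X_{ik,jl}=\tfrac12(W_{ij}E_{kl}+W_{kj}E_{il}+W_{il}E_{kj}+W_{kl}E_{ij}).$$

Contracting the indices gives

$$\|X\|^2=\|W\|^2+({\rm tr}\,WE^T)^2+\|W^TE\|^2+\|WE^T\|^2\ \ge\ \|W\|^2 . \tag{6.2}$$

For any real symmetric matrix $S$, the second and fourth moments of $\hat n$ give

$$\langle({\rm tr}\,S\Pi)^2\rangle=\tfrac2{15}\|S\|^2+\tfrac25({\rm tr}\,S)^2\ \ge\ \tfrac2{15}\|S\|^2 . \tag{6.3}$$

Applying Eq. (6.3) to each pair of indices of $X$ yields $\langle(p_\delta-p_0)^2\rangle\ge\frac9{100}\delta^2\|W\|^2$. We divide by $(\sqrt{p_\delta}+\sqrt{p_0})^2$, which is bounded by Eq. (6.1), and integrate over $x$. The result is

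$$\frac{\bar\gamma}{100}\,\delta^2N_2\ \le\ h^2\ \le\ \delta^2N_2,\qquad
\gamma(x)=\frac{4\|W\|^2}{(\sqrt{s_0}+\sqrt{s_\delta})^2\sum_c|n_c|^2}, \tag{6.4}$$

where $\bar\gamma$ is the average of $\gamma$ with weight $d\sigma_2$.

The factor $\gamma$ lies between 0 and 1. It measures the coherence of the SM and Higgs exchange amplitudes, and transverse components count fully in its numerator. For instance, suppose that $M_c=n_cM$, with $M$ real, in all subprocesses which contain Higgs exchange. As $\delta\to0$, $\gamma$ then tends to the share of these subprocesses in $s_0$, even if $M$ is purely transverse.

By Eqs. (3.2) and (3.3), the luminosity $L_{95}$ which the optimal test needs for a PBSM@95%CL of 95%, without theoretical errors, satisfies

$$\frac{1.66}{\delta^2\sigma_2}\ \le\ L_{95}\ \le\ \frac{461}{\bar\gamma\,\delta^2\sigma_2}. \tag{6.5}$$

An analysis which sees only the quadratic excess needs instead a luminosity growing as $\delta^{-4}$.

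## 7. Combining all channels

Since $N_2$ is additive, Eq. (3.4) applies directly to a combination of channels. For the $\ell\nu+4j$, $\ell^+\ell^-+4j$ and $3\ell\nu+2j$ selections of Ref. [3] with $M_{cut}=600$ GeV, Eq. (2.3) gives $N_2\simeq237+40+7$ at 200 fb$^{-1}$. No analysis of those events reaches a PBSM of 95% for $|\delta|<0.076$. Tab. 2 shows the corresponding limits for the physical Higgs mass.

| channel | $N_2$ | PBSM of 95% needs $\lvert\delta\rvert$ above | $\Delta\kappa_V$ at least |
|---|---|---|---|
| $\ell^+\ell^-\nu\nu+2j$ | 624 | 0.051 | 1.0% |
| $\ell^\pm\ell^\pm\nu\nu+2j$ | 303 | 0.074 | 1.4% |
| $3\ell\nu+2j$ | 144 | 0.107 | 2.0% |
| $4\ell+2j$ | 45 | 0.19 | 3.7% |
| all | 1116 | 0.038 | 0.7% |

**Table 2:** Limits on every analysis of the leptonic samples of Ref. [8], at 13 TeV with 3 ab$^{-1}$.

We now construct an explicit test for the benchmark of Refs. [3, 4], namely $\delta=\frac12$, $M_H=200$ GeV and 200 fb$^{-1}$ at 14 TeV. This point is excluded by on-shell data and serves only for comparison.

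Those papers use one mass threshold per channel. Differences of their cumulative cross sections give the disjoint bins of Tab. 3, to which we apply the standard technique of event weighting:

$$D=\sum_iw_i\,(n_i-B_i). \tag{7.1}$$

Here $n_i$ is the observed count and $B_i$ is the mean $V+4j$ background. The weights are rounded logarithms of the ratios of yields, shifted to reduce the dependence on the normalization.

| channel | mass bin (GeV) | $S$, SM | $S$, SILH | $B$ | $w$, set I | $w$, set II |
|---|---|---|---|---|---|---|
| $W^\pm W^\pm$ | control | 504.8 | 518.8 | 0 | 0 | −0.02 |
| | 200–300 | 18.4 | 22.0 | 0 | 0 | 0.13 |
| | 300–700 | 20.56 | 27.96 | 0 | 0.13 | 0.26 |
| | >700 | 2.24 | 5.24 | 0 | 0.67 | 0.80 |
| $ZZ\to\ell\ell\nu\nu$ | 300–600 | 8.44 | 10.04 | 0 | 0.07 | 0.07 |
| | 600–800 | 1.434 | 2.46 | 0 | 0.44 | 0.44 |
| | >800 | 0.926 | 2.90 | 0 | 1.04 | 1.04 |
| $3\ell\nu+2j$ | 600–1000 | 2.516 | 3.34 | 0 | 0.23 | 0.23 |
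| | >1000 | 0.884 | 2.06 | 0 | 0.80 | 0.80 |
| $\ell\nu+4j$ | >600 | 209.6 | 281.6 | 1954 | 0.018 | 0.018 |
| $\ell^+\ell^-+4j$ | >600 | 19.36 | 30.4 | 219 | 0.042 | 0.042 |

**Table 3:** Expected events and weights. The first two channels come from Tabs. 2, 4 and 7 of Ref. [4] and are binned in $M(\ell\ell)$ and $M_T(ZZ)$. The others come from Ref. [3] and are binned in $M_{VV}$. Control events have $M(\ell\ell)>200$ GeV and pass the acceptance cuts but fail the selection.

As in Refs. [3, 4], the yield $S$ in each channel is multiplied by a factor with a flat distribution in $[0.7,1.3]$, whose variance is $v=0.03$. We take this factor to be common to the bins of a channel. For the non-negative weights of set I, this is the correlation between bins which maximizes the variance of $D$. Set II further assumes that the control sample shares the same factor.

Define, for each channel,

$$G(u)=\sum_iS_i(e^{uw_i}-1),\qquad g_n=\sum_iS_iw_i^n,\qquad m_n=\sum_i(S_i+B_i)w_i^n .$$

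The theoretical error adds $\ln[\sinh(0.3G)/(0.3G)]$ to the Poisson cumulant generating function. The first four cumulants of $D$ are therefore

$$
\begin{aligned}
k_1&=g_1,&k_2&=m_2+vg_1^2,\\
k_3&=m_3+3vg_1g_2,\qquad&k_4&=m_4+v(4g_1g_3+3g_2^2)-\tfrac65v^2g_1^4 .
\end{aligned}\tag{7.2}
$$

For independent errors the cumulants of the channels add. For a common error the sums run over all channels at once.

We convert cumulants to probabilities with the Cornish–Fisher expansion [17]. With $x=(D-k_1)/\sqrt{k_2}$, $\beta_1=k_3/k_2^{3/2}$ and $\beta_2=k_4/k_2^2$, it relates $x$ to the Gaussian quantile $\zeta$:

$$
\begin{aligned}
x&\simeq\zeta+\tfrac{\beta_1}6(\zeta^2-1)+\tfrac{\beta_2}{24}(\zeta^3-3\zeta)-\tfrac{\beta_1^2}{36}(2\zeta^3-5\zeta),\\
\zeta&\simeq x-\tfrac{\beta_1}6(x^2-1)-\tfrac{\beta_2}{24}(x^3-3x)+\tfrac{\beta_1^2}{36}(4x^3-7x).
\end{aligned}\tag{7.3}
$$

The first line, with the SM cumulants and $\zeta=1.645$ or $2.748$, gives the threshold on $D$ at 95% or 99.7% CL. The second line, with the SILH cumulants, gives the probability of exceeding it. The results are in Tab. 4.

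| test | $k_1,\dots,k_4$, SM | $k_1,\dots,k_4$, SILH | PBSM (%) | published (%) |
|---|---|---|---|---|
| check: channels of [3], unbinned | 5.98, 2.20, 0.36, −0.06 | 8.56, 3.04, 0.63, −0.41 | 51.3 | 51.5 |
| $W^\pm W^\pm+ZZ$, I | 6.36, 3.34, 2.65, 2.23 | 11.95, 8.71, 8.51, 6.49 | 78 (45) | 76.2 (40.3) |
| the same, common error | 6.36, 3.89, 3.42, 1.91 | 11.95, 10.77, 12.09, −6.34 | 72 (41) | 66.1 (34.3) |
| $W^\pm W^\pm+ZZ$, II | 1.62, 4.81, 2.80, 3.49 | 8.75, 10.64, 10.34, 12.71 | 85 (53) | 76.2 (40.3) |
| five channels, I | 12.23, 5.66, 3.27, 2.50 | 20.71, 12.36, 10.01, 7.11 | 90 (63) | |
| five channels, II | 7.49, 7.13, 3.42, 3.76 | 17.51, 14.30, 11.84, 13.34 | 93 (70) | |

**Table 4:** PBSM for the SILH benchmark at 95% CL and, in parentheses, at 99.7% CL. Errors are independent unless stated. In the first row the two $3\ell\nu$ bins are merged, with weight 0.41. The published values in rows 2–4 are from Ref. [4] and also include the $W^+W^-$ channel.

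These probabilities are numerical approximations, and they inherit the Monte Carlo errors of the published cross sections. The first row reproduces the result of Ref. [3]. The second order terms in Eq. (7.3) change the entries by less than half a point at 95% CL, and by up to about two points at 99.7% CL.

Two binned channels already do better than the three two-neutrino channels of Ref. [4], under both error models. That paper also finds 52.8% for its four other channels. We have not compared directly with its combination of all seven, but adding the Gaussian significances of its two groups in quadrature gives about 90%. With five channels, set I matches this estimate and set II exceeds it.

## 8. Conclusions

We have bounded from both sides the sensitivity of boson–boson scattering to a modified Higgs coupling. The information in complete parton level events lies between $(1-\eta)N_2/4$ and $4N_2$, whatever the size of the transverse amplitudes. For same-sign $W$ pairs $\eta$ vanishes at high energy. Transverse bosons are therefore not in themselves an irreducible background: any further loss comes from unobserved variables, incoherent processes, acceptance or systematic errors.

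At leading order, no analysis of the leptonic samples of Ref. [8] can determine $\kappa_V$ to better than 0.7% with 3 ab$^{-1}$. For the benchmark of Ref. [3], an explicit five-channel test reaches a PBSM@95%CL of about 90%, or 93% if a control sample fixes the same-sign normalization.

The lower bounds are not detector level projections. Eq. (4.8) requires complete events, and Eq. (6.4) contains the factor $\bar\gamma$, which we have not evaluated for LHC kinematics. Nor do we claim that the test of Sect. 7 outperforms a full matrix element analysis, whose performance is the quantity our bounds constrain.
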